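\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[2]{\def\restatedname{#1~\ref{#2}}\begin{restatedinner}}{\end{restatedinner}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rB}{\mathbf{B}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bfseries A Short Proof of the\\ $G$-Invariant Erd\H{o}s--Hanani Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
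Fix integers $k>t\ge 2$. Chee recently proved that asymptotically optimal
$t$-$(v,k,1)$ packings can be made invariant under any permutation group $G$
that meets two conditions, and deduced that optical orthogonal codes attain
the Johnson bound asymptotically at every length. That proof rests on Kahn's
theorem on the chromatic index of hypergraphs. We give a self-contained proof
of the full theorem that uses neither Kahn's theorem, nor the R\"odl nibble,
nor an analysis of the random greedy process. The required hypergraph matching
is constructed in one page: we colour the vertices at random, match the colour
classes independently by induction, and add edges that have one uncovered
vertex of each colour. The only concentration estimate is one application of
Chebyshev's inequality.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For integers $v>w>\lambda\ge 1$, a \emph{$(v,w,\lambda)$ optical orthogonal
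code} (OOC) is a family $\cC$ of $w$-subsets of $\ZZ_v$ such that
$|C\cap(C'+a)|\le\lambda$, for all $C,C'\in\cC$ and $a\in\ZZ_v$, except when
$C=C'$ and $a=0$. These codes go back to Chung, Salehi and Wei
\cite{ChungSalehiWei}. Their maximum size $\Phi(v,w,\lambda)$ obeys the
\emph{Johnson bound}
\begin{equation}\label{eq:johnson}
 \Phi(v,w,\lambda)\le\frac1v\binom{v}{\lambda+1}\Big/\binom{w}{\lambda+1}.
\end{equation}

The bound is a statement about packings. In a \emph{$t$-$(v,k,1)$ packing},
the \emph{blocks} are $k$-subsets of a $v$-set, and no two blocks share $t$
points. There can be at most $\binom vt/\binom kt$ blocks. The translates of
the members of an OOC form such a packing with $t=\lambda+1$ and $k=w$, and
this packing is invariant under $\ZZ_v$. R\"odl \cite{Rodl} confirmed the
conjecture of Erd\H{o}s and Hanani \cite{ErdosHanani} that packings with
$(1-o(1))\binom vt/\binom kt$ blocks exist for fixed $k$ and $t$. Chee
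\cite{Chee} extended R\"odl's theorem to packings that are invariant under a
prescribed group $G$, and concluded that \eqref{eq:johnson} is asymptotically
tight for fixed $w\ge\lambda+2$.

Chee translates the problem into that of finding a large matching in a
hypergraph of orbits, and takes the matching from a theorem of Kahn
\cite{Kahn}. The main difficulty lies in this last step. The proofs that we
know for the existence of such matchings are of two kinds. The nibble method
of R\"odl, Frankl and R\"odl \cite{FranklRodl}, and Pippenger removes many
small random matchings in succession, and controls the degrees of the
hypergraph that remains after each of them; see
\cite[Section~4.7]{AlonSpencer} and \cite{KahnLP,PippengerSpencer}. Spencer
\cite{Spencer} and R\"odl and Thoma \cite{RodlThoma} analyse the random greedy
algorithm, by comparison with a branching process and with the nibble,
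respectively. A survey is given in \cite{Survey}. In both approaches one has
to prove that different vertices stay uncovered \emph{almost} independently.

We prove Chee's theorem by a construction in which the independence is
\emph{exact}, so that no degree in the uncovered part has to be estimated.
Suppose that edges have $s$ vertices, that degrees are at most $D$, and that
we already know how to choose a random matching containing each edge with
probability $c/D$. Colour the vertices at random with $s$ colours, and use
this knowledge independently in each colour class. Almost nothing is lost,
because the degrees and the number of usable edges shrink by the same factor.
But the vertices of an edge with $s$ different colours are now covered
independently, so such an edge stays entirely uncovered with probability at
least $(1-c)^s$. These edges can be used to enlarge the matching. Hence every
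$c<1$ can be improved, starting from $c=0$.

The statement obtained in this way (Theorem~\ref{thm:matching}) is known: it
is the fractional version of the edge-colouring theorems of Pippenger and
Spencer \cite{PippengerSpencer} and Kahn \cite{Kahn}. Our contribution is the
proof, which we have not found in the literature. Some of its ingredients are
familiar. Karloff and Shmoys \cite{KarloffShmoys} colour the edges of a graph
by splitting its vertices at random and recursing on the parts, and Fischer,
Ghaffari and Kuhn \cite{FischerGhaffariKuhn} alternate between rounding and
refilling a fractional matching. Discarding vertices of atypical degree, and
selecting the edges that precede their neighbours in a random order, are
standard devices \cite{AlonSpencer}. The passage from groups to hypergraphs is
Chee's, and we include its proof. For semiregular groups, we also replace the
enumeration of directed graphs in \cite[Lemma~12]{Chee} by a count of two
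configurations.

\section{Group Actions and Main Results}\label{sec:main}

We keep the notation of \cite{Chee}. Let $k>t\ge 2$, and let $G$ be a group of
permutations of a set $V$ of $v\ge k$ points. Call $A\subseteq V$ \emph{free}
if $gA\ne A$, for all $g\in G\setminus\{1\}$, and let $\nu_t(G)$ count the
$t$-subsets that are not free. A \emph{free $G$-invariant} packing is one that
is a union of orbits of free blocks. We write $P_G(v,k,t)$ for the largest
number of blocks in a $t$-$(v,k,1)$ packing of this kind. The group $G$ is
\emph{semiregular} if only the identity has a fixed point.

Choose a $k$-subset $\rB$ of $V$ uniformly at random. The two parameters in
the main theorem are
\begin{align*}
 \alpha_{k,t}(G)&=\EE\sum_{g\in G\setminus\{1\}}\binom{|\rB\cap g\rB|}{t},\\
 \beta_{k,t}(G)&=\max_{T,S}\ \sum_{g\in G:\ gS\ne T}
 \Pr[gS\subseteq\rB\mid T\subseteq\rB],
\end{align*}
where the maximum is over all $t$-subsets $T$ and $S$ of $V$. The following
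are Theorems~3 and~4 of \cite{Chee}. In the second, the constant that
multiplies $\nu_t(G)$ has been made explicit.

\begin{theorem}[$G$-invariant Erd\H{o}s--Hanani theorem]\label{thm:general}
For all $k>t\ge 2$ and $\varepsilon>0$, there is $\delta>0$ such that every
permutation group $G$ of degree $v\ge k$ with $\beta_{k,t}(G)\le\delta$
satisfies
\[
 P_G(v,k,t)\ \ge\ \bigl(1-\varepsilon-\alpha_{k,t}(G)\bigr)
 \binom vt\Big/\binom kt.
\]
\end{theorem}

\begin{theorem}[Semiregular groups]\label{thm:semiregular}
For all $k>t\ge 2$ and $\varepsilon>0$, there is $v_0$ such that every
semiregular group $G$ of degree $v\ge v_0$ satisfies
\[
 P_G(v,k,t)\ \ge\ (1-\varepsilon)\binom vt\Big/\binom kt\ -\ \nu_t(G).
\]
\end{theorem}

Call a $k$-subset $B$ \emph{separated} if $|B\cap gB|<t$, for all
$g\in G\setminus\{1\}$, and let $\sigma(G)$ be the probability that $\rB$ is
not separated. The sum in the definition of $\alpha_{k,t}(G)$ is at least $1$
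whenever $\rB$ is not separated. Hence
\begin{equation}\label{eq:sigma}
 \sigma(G)\le\alpha_{k,t}(G).
\end{equation}

\section{Random Matchings}\label{sec:matchings}

Fix an integer $s\ge 2$. Our hypergraphs are finite, every edge has $s$
vertices, and the same set of vertices may occur as several edges. A
\emph{matching} consists of pairwise disjoint edges. For real $D,\delta>0$, a
hypergraph is \emph{$(D,\delta)$-bounded} if each vertex lies in at most $D$
edges and each pair of distinct vertices lies in at most $\delta D$ edges.

\begin{theorem}\label{thm:matching}
For every $c\in[0,1)$, there is $\delta=\delta(s,c)>0$ such that, for all
$D>0$, every $(D,\delta)$-bounded hypergraph $\cH$ has a random matching $\cM$
with
\[
 \Pr[e\in\cM]=c/D,\qquad\text{for every edge } e.
\]
In particular, some matching of $\cH$ has at least $c\,|E(\cH)|/D$ edges.
\end{theorem}

\begin{proof}
Call $c$ \emph{attainable} if such a $\delta$ exists. It is enough to achieve
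$\Pr[e\in\cM]\ge c/D$, since each edge of $\cM$ can then be discarded with a
suitable probability. For the same reason, the attainable numbers form an
interval, and the empty matching shows that this interval contains $0$. We
prove that if $c<1$ is attainable, then so is $c+\gamma$, where
\[
 \gamma=\frac13\Bigl(\frac{1-c}{s}\Bigr)^{s}.
\]
The theorem follows, because iterating from $0$ gives an increasing sequence
in $[0,1)$ whose increments tend to $0$, and whose limit is therefore $1$.

Suppose that $c$ is attainable with the constant $\delta_0$. Put $p=s^{1-s}$
and $\delta=\min\{p\delta_0,\ \gamma^3p^2/s^2\}$. Let $\cH$ be
$(D,\delta)$-bounded, and put $D_0=(1+\gamma)pD$.

\medskip\noindent\emph{Colouring the vertices.}
Give the vertices independent uniform colours from $\{1,\dots,s\}$. An edge is
monochromatic with probability $p$. Let $Z_x$ count the monochromatic edges
through a vertex $x$, so that $\EE Z_x\le pD$. Two edges that meet only in $x$
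are monochromatic independently. At most $sD\cdot\delta D$ ordered pairs of
edges through $x$, equal pairs included, share a second vertex, and each such
pair has covariance at most $p$. Hence $\Var Z_x\le sp\delta D^2$. Call $x$
\emph{heavy} if $Z_x>D_0$. By Chebyshev's inequality,
\begin{equation}\label{eq:heavy}
 \Pr[x\text{ is heavy}]\le\frac{sp\delta D^2}{(\gamma pD)^2}
 \le\frac{\gamma p}{s}.
\end{equation}

\medskip\noindent\emph{Matching the colour classes.}
Let $\cH_i$ consist of the edges whose vertices all have colour $i$ and are
not heavy. Since $\delta D\le\delta_0D_0$, each $\cH_i$ is
$(D_0,\delta_0)$-bounded. Given the colouring, choose \emph{independent}
random matchings $\cM_1,\dots,\cM_s$ of $\cH_1,\dots,\cH_s$, where $\cM_i$
contains each edge of $\cH_i$ with probability exactly $c/D_0$. Their union
$\cM'$ is a matching. By \eqref{eq:heavy}, an edge $e$ of $\cH$ belongs to
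some $\cH_i$ with probability at least $p-\gamma p$. Therefore
\begin{equation}\label{eq:mono}
 \Pr[e\in\cM']\ \ge\ (1-\gamma)p\cdot\frac{c}{D_0}
 \ =\ \frac{1-\gamma}{1+\gamma}\cdot\frac cD\ \ge\ \frac{c-2\gamma}{D}.
\end{equation}

\medskip\noindent\emph{Adding rainbow edges.}
Call an edge \emph{available} if its vertices have $s$ different colours and
none of them is covered by $\cM'$. Given the colouring, a vertex of colour $i$
can be covered only by $\cM_i$, and it is covered with probability at most
$D_0\cdot c/D_0=c$. The matchings $\cM_i$ are independent given the colouring,
so
\[
 \Pr[e\text{ is available}]\ \ge\ \frac{s!}{s^s}\,(1-c)^s\ \ge\ 3s\gamma.
\]
Independently of everything so far, order the edges of $\cH$ uniformly at
random. Let $\cM''$ consist of the available edges that precede all other
edges meeting them. At most $sD$ edges meet $e$, counting $e$ itself, so
\begin{equation}\label{eq:rainbow}
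 \Pr[e\in\cM'']\ \ge\ 3s\gamma\cdot\frac{1}{sD}\ =\ \frac{3\gamma}{D}.
\end{equation}
The edges of $\cM''$ are disjoint from one another and from those of $\cM'$.
Thus $\cM'\cup\cM''$ is a matching, and by \eqref{eq:mono} and
\eqref{eq:rainbow} it contains each edge with probability at least
$(c+\gamma)/D$.
\end{proof}

\section{Orbit Hypergraphs}\label{sec:orbit}

We now apply Theorem~\ref{thm:matching} to the hypergraph introduced in
\cite{Chee}. The orbit of a set $A$ is denoted by $[A]$.

\begin{proposition}\label{prop:orbit}
Let $0<\varepsilon<1$ and $s=\binom kt$, and let
$\delta=\delta(s,1-\varepsilon)$ be as in Theorem~\ref{thm:matching}. If
$\beta_{k,t}(G)\le\delta$, then
\[
 P_G(v,k,t)\ \ge\ \bigl(1-\varepsilon-\sigma(G)\bigr)\binom vt\Big/\binom kt.
\]
\end{proposition}

\begin{proof}
Let $\cF$ be the family of separated $k$-subsets. It is $G$-invariant, because
$|gB\cap hgB|=|B\cap g^{-1}hgB|$, and its members are free. Hence it splits
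into $|\cF|/|G|$ orbits. Define a hypergraph $\cH$ whose vertices are the
orbits of $t$-subsets, by associating with each orbit $[B]\subseteq\cF$ the
edge
\[
 \{[T] : T\subseteq B,\ |T|=t\}.
\]
This edge has $s$ vertices. Indeed, if $T$ and $gT$ are both $t$-subsets of
$B$, then $gT\subseteq B\cap gB$, and so $g=1$.

Exactly $D=\binom{v-t}{k-t}$ of the $k$-subsets include a given $t$-subset
$T$. An edge through $[T]$ comes from an orbit with a member $B\supseteq T$,
so there are at most $D$ such edges. If the edge also contains a vertex
$[S]\ne[T]$, then $B$ includes some $gS\ne T$. By the union bound, at most
$\beta_{k,t}(G)D$ sets $B\supseteq T$ do so. Hence $\cH$ is
$(D,\delta)$-bounded, and it has a matching with at least
$(1-\varepsilon)|\cF|/(|G|D)$ edges.

Take as blocks all members of the orbits that belong to this matching. Two
blocks in the same orbit share fewer than $t$ points, since they are
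separated. Two blocks in different orbits also share fewer than $t$ points,
since their edges are disjoint. We have thus obtained a free $G$-invariant
packing, and its number of blocks is at least
\[
 (1-\varepsilon)\frac{|\cF|}{D}
 =(1-\varepsilon)\bigl(1-\sigma(G)\bigr)\binom vt\Big/\binom kt
 \ \ge\ \bigl(1-\varepsilon-\sigma(G)\bigr)\binom vt\Big/\binom kt.\qedhere
\]
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:semiregular}. Its bound on
$\beta_{k,t}(G)$ is obtained as in \cite{Chee}.

\begin{lemma}\label{lem:semiregular}
If $G$ is semiregular, then
\[
 \sigma(G)\le\frac{2k^4}{v}+\nu_t(G)\binom kt\Big/\binom vt
 \qquad\text{and}\qquad
 \beta_{k,t}(G)\le\frac{2k^3}{v}.
\]
\end{lemma}

\begin{proof}
An element of $G$ is determined by the image of any one point, and so
$|G|\le v$. Also, $\rB$ includes $j$ given points with probability at most
$(k/v)^j$. The same bound holds conditionally on $T\subseteq\rB$, if the $j$
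points lie outside $T$.

If $\rB$ is not separated, then $T\cup gT\subseteq\rB$, for some $t$-subset
$T$ and some $g\ne 1$. The probability that this happens with $gT=T$ is at
most $\nu_t(G)\binom kt/\binom vt$. If $gT\ne T$, choose $x\in T$ with
$gx\notin T$, and choose $y\in T\setminus\{x\}$. Either $x,y,gx,gy$ are four
distinct points of $\rB$, or $x=gy$ and $y,gy,g^2y$ are three distinct points
of $\rB$. There are at most $v^3$ choices of $(g,x,y)$ in the first case, and
at most $v^2$ choices of $(g,y)$ in the second. Together these cases have
probability at most $v^3(k/v)^4+v^2(k/v)^3\le 2k^4/v$.

Now fix $t$-subsets $T$ and $S$. The set $gS$ meets $T$ for at most $t^2$
elements $g$. Each of these with $gS\ne T$ contributes at most $k/v$ to the
sum that defines $\beta_{k,t}(G)$. Every other element contributes at most
$(k/v)^t\le(k/v)^2$. The sum is therefore at most $(t^2k+k^2)/v\le 2k^3/v$.
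\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

Both theorems are trivial for $\varepsilon\ge 1$, so we assume that
$\varepsilon<1$.

\begin{restated}{Theorem}{thm:general}
For all $k>t\ge 2$ and $\varepsilon>0$, there is $\delta>0$ such that every
permutation group $G$ of degree $v\ge k$ with $\beta_{k,t}(G)\le\delta$
satisfies
$P_G(v,k,t)\ge\bigl(1-\varepsilon-\alpha_{k,t}(G)\bigr)\binom vt/\binom kt$.
\end{restated}

\begin{proof}
Combine Proposition~\ref{prop:orbit} with \eqref{eq:sigma}.
\end{proof}

\begin{restated}{Theorem}{thm:semiregular}
For all $k>t\ge 2$ and $\varepsilon>0$, there is $v_0$ such that every
semiregular group $G$ of degree $v\ge v_0$ satisfies
$P_G(v,k,t)\ge(1-\varepsilon)\binom vt/\binom kt-\nu_t(G)$.
\end{restated}

\begin{proof}
Take $\delta$ from Proposition~\ref{prop:orbit}, applied with $\varepsilon/2$,
and let $v\ge\max\{2k^3/\delta,\ 4k^4/\varepsilon\}$.
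Lemma~\ref{lem:semiregular} gives $\beta_{k,t}(G)\le\delta$ and
$\sigma(G)\le\varepsilon/2+\nu_t(G)\binom kt/\binom vt$. Substituting this
bound in the proposition proves the theorem.
\end{proof}

\section{Applications}\label{sec:applications}

For completeness, we derive Chee's result on OOCs.

\begin{corollary}\label{cor:ooc}
For fixed $\lambda\ge 1$ and $w\ge\lambda+2$,
\[
 \Phi(v,w,\lambda)=(1-o(1))\,\frac1v\binom{v}{\lambda+1}\Big/\binom{w}{\lambda+1}
 \qquad(v\to\infty).
\]
\end{corollary}

\begin{proof}
Put $t=\lambda+1$, and let $G$ be the group of translations of $\ZZ_v$. A
$t$-subset fixed by some $g\ne 1$ is a union of at most $\lfloor t/2\rfloor$
cycles of $g$. For $t\ge 3$, this gives
$\nu_t(G)\le v^{1+\lfloor t/2\rfloor}\le v^{t-1}$. For $t=2$, the element $g$
must be the translation by $v/2$, and so $\nu_2(G)\le v/2$. By
Theorem~\ref{thm:semiregular}, there is a free $G$-invariant $t$-$(v,w,1)$
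packing with at least $(1-o(1))\binom vt/\binom wt$ blocks. Its orbits have
size $v$, and choosing one block from each orbit gives an OOC. The upper bound
is \eqref{eq:johnson}.
\end{proof}

Kahn's theorem enters the proofs of \cite{Chee} only through Proposition~11 of
that paper, where it supplies a matching with at least
$|E(\cH)|/((1+\varepsilon)D)$ edges in a $\binom kt$-uniform hypergraph.
Theorem~\ref{thm:matching} with $c=1/(1+\varepsilon)$ supplies the same
matching. It can therefore replace Kahn's theorem in the remaining results of
\cite{Chee} as well, including those on constant-weight codes and group
divisible packings.

\section{Concluding Remarks}

For the trivial group, Theorem~\ref{thm:semiregular} is R\"odl's theorem, and
for regular hypergraphs, Theorem~\ref{thm:matching} gives Pippenger's theorem
on almost perfect matchings. Both thus receive a short proof.

The argument does not give good numerical bounds. To reach $c=1-\varepsilon$,
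it takes $O_s(\varepsilon^{-s})$ steps, each of which shrinks $\delta$ by at
least a constant factor. The resulting $\delta$ is exponentially small in a
power of $1/\varepsilon$, whereas the nibble permits a polynomial dependence
\cite{MolloyReed}. This does not affect Theorems~\ref{thm:general}
and~\ref{thm:semiregular}, which assert no rate. Finally,
Theorem~\ref{thm:matching} produces a probability distribution on matchings,
not a partition of the edges into matchings. We do not know whether the same
idea gives an equally short proof of the theorem of Pippenger and Spencer on
the chromatic index.

\end{document}
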